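\documentclass[british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bt}{b^{(2)}}
\newcommand{\cs}{\mathbf{c}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\ko}{\mathcal{K}}
\newcommand{\levi}{\mathcal{L}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\mass}{mass}

\title{The $L^2$-homology of moduli spaces of Klein surfaces}
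\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute all the $L^2$-Betti numbers of the mapping class groups of unorientable surfaces, and hence of the moduli spaces of Klein surfaces (real algebraic curves). With an even number of crosscaps they all vanish. With an odd number exactly one is non-zero. It lies immediately below the middle dimension and is given by a Bernoulli number. This is the unorientable counterpart of the theorem of Gromov and McMullen for Riemann surfaces, and it determines to leading order the homology of the M\"obius graph complexes in towers of finite covers. In place of K\"ahler geometry we use a Morse inequality for high symmetric powers of a flat bundle, applied to the Hodge norm.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Braun \cite{braun} showed that the moduli spaces of Klein surfaces, which govern open Klein topological conformal field theories, have chain models given by complexes of M\"obius graphs. This reduces their homology to finite linear algebra, but it does not say how large that homology is or in which degrees it lies.

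Several partial answers are known. The stable homology was determined by Wahl \cite{wahl} and Randal-Williams \cite{rw}, and the virtual cohomological dimension by Ivanov \cite{ivanov}. Goulden, Harer and Jackson \cite{ghj} computed the orbifold Euler characteristic, and their count has recently been refined by Chidambaram, Garcia-Failde, Giacchetto and Osuga \cite{cggo}. The Euler characteristic grows factorially when the number of crosscaps is odd and is zero when it is even.

For Riemann surfaces the Euler characteristic has a homological explanation. McMullen \cite{mcmullen} proved that $\mathcal{M}_{g,n}$ is K\"ahler hyperbolic, so by Gromov's argument \cite{gromov} its $L^2$-homology is concentrated in the middle degree. Consequently, in a sufficiently deep finite cover, nearly all the rational homology lies in that one degree and is counted by the formula of Harer and Zagier \cite{hz}. The proof rests on the K\"ahler identities. These are not available for unorientable surfaces, whose moduli spaces can have odd dimension.

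The purpose of this paper is to compute the $L^2$-homology in the unorientable case, in every genus and every degree. To our knowledge this has not been done before. The geometric input is that a non-zero complex harmonic $1$-form on an unorientable surface can never be conformal. Its energy therefore has no critical point on Teichm\"uller space.

To pass from this to homology we twist by high symmetric powers of the first cohomology of the surface. Bismut, Ma and Zhang \cite{bmz} showed that on a closed manifold the absence of critical points gives a spectral gap for such twists. Boschheidgen and Jaikin-Zapirain \cite{bj} showed that twisting merely rescales $L^2$-Betti numbers. Our moduli spaces are not compact and there are critical points at infinity, so most of the work consists in measuring them. For this we prove an inequality in the style of Witten \cite{witten} and Demailly \cite{demailly}, using the rescaling method of Berman \cite{berman}. The final passage from an even to an odd number of crosscaps resembles the inductions on dimension of Davis and Okun \cite{do} and Okun and Schreve \cite{os}.

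Our results concern $L^2$-homology and towers of covers. They do not determine the ordinary Betti numbers of any individual moduli space.

\begin{notation*}
We write $N_{k,n}$ for the connected sum of $k\geq1$ projective planes with $n$ labelled marked points, always with $k+n\geq3$. The group of isotopy classes of diffeomorphisms fixing each marked point is $\Mod_{k,n}$. The $L^2$-Betti numbers are denoted $\bt_j$ and the Bernoulli numbers $B_j$.
\end{notation*}

\subsection*{Outline and main results}

The first two sections collect what we need about moduli spaces and $L^2$-homology. In the third section we attach a number, the mass, to a Euclidean metric on a flat bundle, and we show that it bounds the density of harmonic forms with values in high symmetric powers. This section does not involve surfaces.

In the fourth section we show that for even $k$ the Hodge norm has perturbations of arbitrarily small mass. The fifth section deduces the odd case by regarding the moduli space of $N_{k,1}$ as a boundary face of that of $N_{k+1,0}$. Together these give our main result.

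\begin{theorem*}
\mbox{}
\begin{itemize}
\item If $k$ is even then $\bt_j(\Mod_{k,n})=0$ for all $j$.
\item If $k$ is odd then $\bt_j(\Mod_{k,n})=0$ unless $j=\frac{3k-7}{2}+n$. In this degree
\[
\bt_j(\Mod_{k,n})=\frac{(k+n-3)!}{2\,(k-1)!}\,\bigl|(2^{k-2}-1)B_{k-1}\bigr|.
\]
\end{itemize}
\end{theorem*}

The moduli space has dimension $3k-6+2n$, so the exceptional degree is half the dimension rounded down. The proof also gives a new derivation of the formula of Goulden, Harer and Jackson from that of Harer and Zagier.

We end by stating the consequences for Klein surfaces with boundary and for M\"obius graphs. For $g$ handles, one crosscap and $h$ boundary components, almost all the homology of a deep cover is carried by graphs with exactly $g+h$ vertices.

\section{Klein surfaces and their moduli}

\subsection{Mapping class groups}

General references for this subsection are \cite{bc,ivanov,korkmaz}. The group $\Mod_{k,n}$ acts properly on a Teichm\"uller space diffeomorphic to $\R^{3k-6+2n}$. It is residually finite and has a finite index subgroup with a finite classifying space. The group $\Mod_{1,2}$ has order $4$, and $\Mod_{2,1}$ is virtually infinite cyclic. Forgetting a point gives an exact sequence
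\begin{equation}\label{eq:birman}
1\longrightarrow F\longrightarrow\Mod_{k,n+1}\longrightarrow\Mod_{k,n}\longrightarrow1,
\end{equation}
where $F$ is the fundamental group of $N_{k,n}$ with its marked points removed.

Now let $k\geq3$ and $N=N_{k,0}$. The orienting double $S$ has genus $k-1$ and carries a free orientation reversing involution $\sigma$. The Teichm\"uller space $T$ of $N$ is the fixed locus of $\sigma$ in that of $S$. Taking orientation preserving lifts embeds $\Mod_{k,0}$ in the mapping class group of $S$.

Let $\Gamma\subset\Mod_{k,0}$ be the subgroup acting trivially on $H_1(S,\Z/3)$. It is torsion free, and any of its elements that preserves a system of disjoint curves preserves each of them. The manifold $M=T/\Gamma$ is immersed in the moduli space of curves with level $3$ structure.

\subsection{Nodal surfaces and the bordification}\label{sec:bord}

We use the compact real analytic orbifold of stable curves with an antiholomorphic involution \cite{seppala}. Let $(C,\sigma)$ be a limit of curves in $M$. The base of its universal deformation has coordinates $(z,t)$, with one smoothing parameter $t_e$ for each node $e$. They can be chosen so that $\sigma$ acts by $z\mapsto\bar z$ and $t_e\mapsto\bar t_{\sigma e}$.

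The nearby curves in $M$ have $z$ real and $t_{\sigma e}=\bar t_e\neq0$. At a fixed node the two branches are exchanged by $\sigma$. Only one sign of $t_e$ then gives a curve without real points, and we take it to be positive. A fixed node corresponds to a one-sided curve on $N$, and a pair of exchanged nodes to a two-sided curve.

Write $t_e=\exp(-s_e+i\theta_e)$. Then $M$ has local coordinates consisting of $z$, one $s_e$ for each orbit of nodes, and one $\theta_e$ for each pair of exchanged nodes.

\begin{definition}
A \emph{sector} is a region in such a chart, together with a lift to $T$, on which $z$ lies in a small closed ball, the $\theta_e$ lie in bounded intervals, and the $s_e$ exceed a large constant and are in a fixed weak order. We allow $C$ to be smooth.
\end{definition}

By compactness finitely many sectors cover $M$. Allowing the coordinates $e^{-s_e}$ to vanish gives Harvey's bordification $\hT$; see \cite{harvey,ivanov} and \cite[Chapter XV]{acg}. We recall its properties.
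\begin{itemize}
\item The quotient $\hM=\hT/\Gamma$ is a compact manifold with corners whose interior is $M$.
\item The closed faces $F_\cs$ of $\hT$ are indexed by the systems $\cs$ of disjoint simple closed geodesics on $N$. The face $F_\cs$ is contractible of codimension $|\cs|$. An intersection $F_\cs\cap F_{\cs'}$ is either empty or equal to $F_{\cs\cup\cs'}$.
\item If $\cs$ contains a two-sided curve then its stabiliser has an infinite abelian normal subgroup, formed by multitwists.
\item If $\cs$ consists of one-sided curves then the interior of $F_\cs$ is the Teichm\"uller space of the connected punctured surface $N\setminus\cs$. Its stabiliser in $\Mod_{k,0}$ is the full mapping class group of that surface, allowing permutations of punctures and reversal of orientation.
\end{itemize}
We denote by $\partial_2\hT$ the union of the faces belonging to two-sided curves.

\section{Preliminaries on \texorpdfstring{$L^2$}{L2}-homology}

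\subsection{Standard results}

Our reference is L\"uck \cite{lueck}. We freely use the behaviour of $L^2$-Betti numbers under induction, passage to finite index and exact sequences, as well as Poincar\'e--Lefschetz duality and the Euler--Poincar\'e formula. A group or a $\Gamma$-space is \emph{$L^2$-acyclic} if all its $L^2$-Betti numbers vanish. We also use three deeper results.
\begin{itemize}
\item A group with an infinite abelian normal subgroup is $L^2$-acyclic \cite{cg}.
\item Suppose that $G$ has a classifying space with finite skeleta. Let $G_i$ be a descending chain of normal subgroups with trivial intersection and residually finite quotients. Then the Betti numbers of $G$ with coefficients in the von Neumann algebra $\mathcal{N}(G/G_i)$ converge to $\bt_j(G)$. The corresponding statement holds for the rank of any matrix over $\Z G$ \cite[Chapter 13]{lueck}. We call this \emph{approximation}.
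\item The mapping class group of an orientable hyperbolic surface of genus $g$ with $n$ punctures has $\bt_j=0$ for $j\neq3g-3+n$. This is the theorem of Gromov and McMullen \cite{gromov,mcmullen}; see also \cite[Appendix D]{kida}.
\end{itemize}
The first of these and the Mayer--Vietoris spectral sequence show that $\partial_2\hT$ is $L^2$-acyclic.

\subsection{Twisted coefficients and marked points}

The next proposition is a special case of the theorem of Boschheidgen and Jaikin-Zapirain \cite{bj}. We include the argument, which is short in this case.

\begin{proposition}\label{prop:twist}
Let $G$ be a countable residually finite group and $V$ a representation of $G$ on a lattice of finite rank. For a complex of finitely generated free $\Z G$-modules, the $L^2$-Betti numbers twisted by $V$ are $\dim V$ times the untwisted ones.
\end{proposition}

\begin{proof}
Let $A$ be a matrix over $\Z G$ and let $A_V$ be its twist. On the regular representation of a finite quotient $Q$ both become integer matrices. These have size $O(|Q|)$ and uniformly bounded operator norm, so their minors are at most $e^{O(|Q|)}$.

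If the rank of an integer matrix drops by $l$ modulo a prime $p$, then $p^l$ divides a non-zero minor. Hence $l=O(|Q|/\log p)$. If the action on $V/p$ factors through $Q$, then $\mathbb{F}_p[Q]\otimes V$ is free, and modulo $p$ the rank of $A_V$ is exactly $\dim V$ times that of $A$.

Apply approximation along a chain of such quotients. We find that the von Neumann ranks satisfy the required equality up to $O(1/\log p)$. Now let $p\to\infty$.
\end{proof}

\begin{lemma}\label{lem:shift}
We have $\bt_{j+1}(\Mod_{k,n+1})=(k+n-2)\,\bt_j(\Mod_{k,n})$ for all $j$.
\end{lemma}

\begin{proof}
Write \eqref{eq:birman} as $F\to G\to Q$. Choose a descending chain of finite index normal subgroups $G_i\subset G$ with trivial intersection, and put $F_i=F\cap G_i$. The group $Q_i=G/F_i$ embeds in $G/G_i\times Q$, so it is residually finite. Consider the spectral sequence
\[
H_p\bigl(Q_i,H_q(F_i,\CC)\otimes\mathcal{N}Q_i\bigr)\Longrightarrow H_{p+q}(G,\mathcal{N}Q_i).
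\]
By Proposition \ref{prop:twist} the term on the left has dimension $\bt_p(Q)\,b_q(F_i)/[F:F_i]$. As $i\to\infty$ this tends to $(k+n-2)\bt_p(Q)$ for $q=1$ and to zero otherwise. The result follows by approximation.
\end{proof}

\section{A Morse inequality for flat bundles}\label{sec:morse}

In this section $M$ is any connected manifold of dimension $d$, with universal cover $T$ and fundamental group $\Gamma$. Let $H$ be a real representation of $\Gamma$ of dimension $r+1$. Let $E=(E_x)_{x\in T}$ be a smooth invariant family of inner products on $H$. We extend each to a Hermitian form on $H_\CC$, write $E_x(\alpha)$ for the squared norm, and also regard $E_x$ as a Gram matrix.

\subsection{Critical classes and their mass}

Put $P=(T\times\mathbb{P}(H_\CC))/\Gamma$ and $\phi(x,\alpha)=\log E_x(\alpha)$. The forms
\[
\vartheta=d_x\phi,\qquad\Theta=d(\partial_\alpha\phi),\qquad\Omega=\im\Theta
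\]
descend to $P$. We regard $\vartheta$ also as a section of the pullback of $T^*M$.

\begin{definition}
The \emph{critical set} $Z(E)\subset P$ is the zero set of $\vartheta$. If $\vartheta$ is transverse to zero then $Z(E)$ has dimension $2r$, and we define
\[
\mass(E)=\int_{Z(E)}|\Omega^r|.
\]
\end{definition}

At a point $(x,[\xi])$ of $Z(E)$ choose local coordinates on $T$ and a basis of $H$ with $E_x=1$, and take $|\xi|=1$. Define a Hermitian $d\times d$ matrix by
\[
\levi_{ij}=\bigl\langle(\partial_i\partial_jE-\partial_iE\,\partial_jE)\xi,\xi\bigr\rangle.
\]

\begin{lemma}\label{lem:forms}
\mbox{}
\begin{enumerate}
\item Multiplying $E$ by a positive function on $M$ does not change $\Theta$.
\item The form $\re\Theta$ restricts to zero on $Z(E)$.
\item At points of $Z(E)$ we have $|\Omega^r\wedge d\vartheta_1\wedge\dots\wedge d\vartheta_d|=c\,|\det\levi|\,dx\,d\xi$. Here $d\xi$ is the Fubini--Study probability measure and $c>0$ depends only on $d$ and $r$.
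\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is clear. The second follows by differentiating the identity $2\re\partial_\alpha\phi=d\phi-\vartheta$.

For the third, extend $\phi$ to complex coordinates $x_j+iy_j$ independently of $y$, and use the affine chart $\xi+\xi^\perp$ on projective space. Then
\[
d\im\partial\phi=\Omega+\tfrac12\sum_jd\vartheta_j\wedge dy_j.
\]
The top power of this form is a constant multiple of the determinant of the complex Hessian of $\phi$. At a critical point the block of this Hessian in the projective directions is the identity, and its Schur complement is $\frac14\levi$ up to transposition.
\end{proof}

\subsection{Harmonic forms with values in symmetric powers}

Let $V_m$ be the space of homogeneous polynomials of degree $m$ on $H_\CC$. At $x\in T$ we give it the norm
\[
\|v\|^2=\dim V_m\int|v(\xi)|^2\,d\xi,
\]
where $\xi$ ranges over unit vectors for $E_x$. Given a Riemannian metric on $M$, let $D$ be the flat differential on $V_m$-valued forms on $T$. Let $\mathcal{H}_m$ be the space of square integrable forms, of all degrees, with $Du=D^*u=0$. Finally put $\Phi=\frac12E^{-1}dE$, so that $\nabla=d+\Phi$ is a metric connection.

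\begin{theorem}\label{thm:morse}
Suppose that $M$ is complete and that $\Phi$ and $\nabla\Phi$ are bounded. Suppose that $\vartheta$ is transverse to zero and that $|\vartheta|$ has a positive lower bound outside a compact subset of $P$. Then
\[
\limsup_{m\to\infty}\frac{\dim_\Gamma\mathcal{H}_m}{\dim V_m}\leq C_{d,r}\mass(E),
\]
where $C_{d,r}$ depends only on $d$ and $r$.
\end{theorem}

\begin{proof}
Choose an orthonormal basis $(u_i)$ of $\mathcal{H}_m$ and put $K_m(x,\xi)=\sum_i|u_i(x)(\xi)|^2$. This function descends to $P$, and $\dim_\Gamma\mathcal{H}_m=\dim V_m\int_PK_m$. For a matrix $A$ we write $L_A$ for the action on $V_m$ of the vector field $\xi\mapsto A\xi$.

\emph{Step 1: localisation.} In an orthonormal frame of $TM$, and with the usual pair of Clifford actions, we have $D+D^*=\sum_j(c_j\nabla_j+\hat c_jL_{\Phi_j})$. Its square is the sum of three terms: the non-negative operator $(\sum c_j\nabla_j)^2$, the operator $\sum L_{\Phi_j}^2$, and an operator of order zero which is linear in the $L_{\nabla_i\Phi_j}$ and $L_{[\Phi_i,\Phi_j]}$. The last has norm $O(m)$.

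Write $\mathsf{T}_f$ for the Toeplitz operator on $V_m$ with symbol $f$. We have $\langle\Phi_j\xi,\xi\rangle=\frac12\vartheta_j$. The standard estimates \cite{bms} therefore give
\[
L_{\Phi_j}=\tfrac m2\mathsf{T}_{\vartheta_j}+O(1),\qquad\mathsf{T}_{\vartheta_j}^2=\mathsf{T}_{\vartheta_j^2}+O(1/m),
\]
uniformly because $\Phi$ is bounded. Completeness permits integration by parts. Hence every $u\in\mathcal{H}_m$ satisfies
\[
\int|\vartheta|^2|u(x)(\xi)|^2\,dx\,d\xi\leq\frac Cm\int|u(x)(\xi)|^2\,dx\,d\xi.
\]
Thus at least half of the squared norm of $u$ lies over $P_m=\{|\vartheta|^2\leq2C/m\}$. Taking $\Gamma$-traces gives
\begin{equation}\label{eq:half}
\int_PK_m\leq2\int_{P_m}K_m.
\end{equation}
For large $m$ the set $P_m$ is a small tubular neighbourhood of the compact manifold $Z(E)$.

\emph{Step 2: rescaling.} Suppose that $(x_m,\xi_m)\to(x,\xi)\in Z(E)$ and that $\sqrt m\,\vartheta(x_m,\xi_m)\to w$. Take normal coordinates at $x_m$ and a basis of $H$ with $E_{x_m}=1$. Use $G=E^{1/2}$ to trivialise the bundle isometrically. The flat derivatives become $D_j=\partial_j+L_{A_j}$, where $A_j=\partial_jG\,G^{-1}$. They commute. Writing $D_j^*=-\partial_j+L_{A_j^t}$ and expanding $G$ to second order, we find at the origin
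\begin{equation}\label{eq:comm}
[D_i,D_j^*]=L_{\partial_i\partial_jE-\partial_iE\,\partial_jE}.
\end{equation}

Take unitary coordinates on $H_\CC$ in which $\xi_m$ is the zeroth basis vector. Normalised monomials identify $V_m$ with the part of degree at most $m$ of the Fock space $\mathcal{F}$ on $r$ variables. Evaluation at $\xi_m$ becomes the vacuum component. Write $a_p^*$ and $a_p$ for the creation and annihilation operators. On vectors of bounded degree,
\[
m^{-1/2}L_A=m^{1/2}A_{00}+\sum_{p=1}^r(A_{0p}a_p^*+A_{p0}a_p)+O(m^{-1/2}).
\]
Dilate the normal coordinates by $\sqrt m$ and call the new coordinates $y$. Then $m^{-1/2}D_j$ converges to an operator
\[
D_j^w=\frac{\partial}{\partial y_j}+\frac{w_j}2+R_j
\]
on $L^2(\R^d)\otimes\mathcal{F}$, where $R_j$ is linear in $y$, $a$ and $a^*$ and does not depend on $w$. These operators commute, and \eqref{eq:comm} gives $[D_i^w,D_j^{w*}]=\levi_{ij}$.

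Let $K(w)$ be the analogue of $K_m$ for the Koszul complex of the $D^w_j$, evaluated at $y=0$ on the vacuum. We claim that
\begin{equation}\label{eq:limsup}
\limsup m^{-d/2}K_m(x_m,\xi_m)\leq K(w).
\end{equation}
The number $K_m(x_m,\xi_m)$ is the sum, over the components $I$ of a differential form, of the supremum of $|u_I(x_m)(\xi_m)|^2$ over unit vectors $u\in\mathcal{H}_m$. Choose extremal vectors, dilate them and multiply by $m^{-d/4}$.

Each Fock component of a rescaled form satisfies a first order elliptic equation in $y$. Its inhomogeneous term involves only components of degree at most one higher, with smoothly convergent coefficients. By induction on the order of differentiation, every fixed component is bounded in all local Sobolev norms. A subsequence therefore converges, smoothly in each component, to a solution of the model equations of norm at most one. This proves \eqref{eq:limsup}. The same estimates bound $m^{-d/2}K_m$ uniformly on $P_m$.

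\emph{Step 3: the model.} Make a unitary change of the $D^w_j$ so that $\levi$ is diagonal, with eigenvalues $\kappa_j$. On each component of a form, the model Laplacian is a sum of $d$ commuting operators, each of which is $D_j^{w*}D^w_j$ or $D^w_jD_j^{w*}$. It is a quadratic Hamiltonian, so it is essentially self-adjoint on Schwartz functions, and weak $L^2$ solutions lie in its kernel.

If some $\kappa_j=0$ then a solution is killed by both $D^w_j$ and its adjoint. It is therefore killed by a non-constant self-adjoint operator of degree one in positions and momenta. Such an operator has no eigenvectors, so $K(w)=0$.

Otherwise the solutions are the joint ground states of $d$ oscillators, in a single component of the exterior algebra. If $\ell_j$ is the symbol of $D^w_j$, the projection onto the solutions has Weyl symbol
\[
2^d\exp\Bigl(-2\sum_j|\ell_j|^2/|\kappa_j|\Bigr).
\]
To obtain $K(w)$ we set $y=0$, average against the Wigner density of the vacuum, and integrate over the momentum $p$ dual to $y$ with measure $dp/(2\pi)^d$. The vector $(\ell_j)$ is a unitary transform of a translate of $\frac12w+ip$. Integrating first over $w$ and $p$ therefore gives
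\[
\int_{\R^d}K(w)\,dw=|\det\levi|.
\]
This formula also holds in the degenerate case.

Finally, use $w=\sqrt m\,\vartheta$ as a transverse coordinate on $P_m$. By \eqref{eq:limsup}, Fatou's lemma for bounded functions and Lemma \ref{lem:forms}(3), we get $\limsup\int_{P_m}K_m\leq c^{-1}\mass(E)$. The theorem follows from \eqref{eq:half}.
\end{proof}

\section{Surfaces with an even number of crosscaps}

\begin{theorem}\label{thm:even}
If $k$ is even then $\Mod_{k,n}$ is $L^2$-acyclic.
\end{theorem}

The group $\Mod_{2,1}$ is $L^2$-acyclic. By Lemma \ref{lem:shift} we may therefore assume throughout this section that $k\geq4$ and $n=0$. We return to the notation of Section 1 and put
\[
H=H^1(N,\R)=H^1(S,\R)^\sigma,\qquad d=3k-6,\qquad r=k-2.
\]
Let $E(\alpha)$ be the energy of the harmonic representative of $\alpha$ on $S$, that is, the squared Hodge norm.

\subsection{The plan of the proof}

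We shall see that $E$ has no critical classes. On an open manifold this alone says nothing, since critical points can always be pushed to infinity. To apply Theorem \ref{thm:morse} we multiply $E$ by a slowly varying function, which creates a compact critical set near the boundary. We then let the perturbation tend to zero.

If the mass did not tend to zero, the limit of the critical sets would satisfy no linear relation and no relation between phases. On the other hand, each kind of degeneration forces such a relation. The parity of $k$ enters only once. A symmetric curve of compact type and odd genus has an invariant component of positive genus, and a critical class must vanish on it.

\subsection{The Hodge norm}

\begin{lemma}\label{lem:nocrit}
Let $C$ be a closed connected Riemann surface with an antiholomorphic involution $\sigma$. Let $\alpha\in H^1(C,\CC)$ be non-zero with $\sigma^*\alpha=\alpha$, where $\sigma^*$ is complex linear. Then the energy of $\alpha$ is not stationary under deformations of $C$.
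\end{lemma}

\begin{proof}
Write the harmonic representative as $\omega+\overline{\omega'}$, with $\omega$ and $\omega'$ holomorphic. By the Ahlfors--Rauch formula, the derivative of the energy along a Beltrami differential $\mu$ is a non-zero constant times $\re\int\mu\,\omega\omega'$. Invariance gives $\overline{\omega'}=\sigma^*\omega$. So both $\omega$ and $\omega'$ are non-zero, and hence so is their product.
\end{proof}

The energy of an invariant class is a $\sigma$-invariant function of the curve. If it is stationary along the deformations that preserve $\sigma$, it is therefore stationary along all deformations.

We next describe $E$ on a sector. Let $c_e\in H_1(S,\R)$ be the vanishing cycle of the node $e$. Let $\check c_e\in H$ be the invariant part of its Poincar\'e dual. For $\alpha\in H_\CC$ define the \emph{period} and the \emph{flux} by
\[
A_e(\alpha)=\int_{c_e}\alpha,\qquad B_e(\alpha)=\langle\alpha,\check c_e\rangle_E.
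\]
The period vanishes identically if and only if $\sigma_*c_e=-c_e$. The flux vanishes identically if and only if $\sigma_*c_e=c_e$. The latter holds at a fixed node, where $\sigma$ rotates the vanishing cycle by a half turn.

\begin{lemma}\label{lem:hodge}
The following hold uniformly on a sector.
\begin{enumerate}
\item All derivatives of $E(\alpha)$ in the coordinates $(z,s,\theta)$ are $O(E(\alpha))$.
\item We have $s_e(|A_e|^2+|B_e|^2)=O(E)$.
\item There are constants $\gamma_e>0$ and $\gamma_e'\neq0$ such that
\begin{align*}
\partial E/\partial s_e&=\gamma_e(|A_e|^2-|B_e|^2)+O(e^{-s_e}E),\\
\partial E/\partial\theta_e&=\gamma_e'\re(A_e\overline{B_e})+O(e^{-s_e}E).
\end{align*}
\item In a suitable constant basis of $H$ we have $E=U^t\Lambda^2U$. Here $U$ is bounded, unipotent and upper triangular, and $\Lambda$ is positive and diagonal. Its entries satisfy $\lambda_i^2\asymp w_i$ for weights $w_0\leq\dots\leq w_r$, each of which is either $1$ or $s_e^{\pm1}$ for a node with $c_e\neq0$.
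\end{enumerate}
\end{lemma}

\begin{proof}
Choose a symplectic basis of $H_1(S)$ whose first half spans a subspace containing the $c_e$. The period matrix has the classical form \cite{fay}
\begin{equation}\label{eq:period}
R+iY=\frac1{2\pi}\sum_e(\theta_e+is_e)\,c_ec_e^t+\tau_0(z,t),
\end{equation}
where $\tau_0$ is holomorphic and $\im\tau_0$ is positive definite on the common kernel of the $c_e^t$. Thus $R$ is bounded and $Y\asymp1+\sum s_ec_ec_e^t$.

Let $\mathbf a$ and $\mathbf b$ be the two vectors of periods of $\alpha$, and put $\mathbf p=Y^{-1}(\mathbf b-R\mathbf a)$. Then
\[
E=\mathbf a^*Y\mathbf a+\mathbf p^*Y\mathbf p,\qquad
dE=\mathbf a^*dY\,\mathbf a-\mathbf p^*dY\,\mathbf p-2\re(\mathbf p^*dR\,\mathbf a).
\]
Moreover $A_e=c_e^t\mathbf a$ and $B_e=\pm c_e^t\mathbf p$. The matrix $Y^{-1}$ and all derivatives of \eqref{eq:period} are bounded. This gives the first three statements, two exchanged nodes contributing equally by symmetry.

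Call a family of inner products \emph{reduced with weights $w_i$} if it is comparable to the diagonal form with entries $w_i$, and its $(i,j)$ entry is $O(\min(w_i,w_j))$. By Gram--Schmidt this is equivalent to a factorisation as in the fourth statement. In particular the inverse of a reduced family is reduced, with the inverse weights.

List the nodes in decreasing order of $s_e$. Take each $c_e^t\mathbf a$ that is independent of its predecessors as a coordinate of weight $s_e$, and complete these with coordinates of weight $1$. Then $Y$ is reduced. Using the dual coordinates for $\mathbf b$, so is the Hodge form
\[
\begin{pmatrix}Y+RY^{-1}R&-RY^{-1}\\-Y^{-1}R&Y^{-1}\end{pmatrix}
\]
on $H^1(S,\R)$. Order the coordinates by increasing weight. Choose a basis of $H$ whose vectors have distinct last non-zero coordinates. In this basis the restriction to $H$ is reduced.
\end{proof}

\subsection{Perturbing the Hodge norm}

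We use the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{dm}, and refer to \cite{dries} for monotonicity, cell decomposition and definable choice. By \eqref{eq:period} the Hodge norm is definable on each sector. Since $e^{-1/x}$ is definable, the orbifold of stable symmetric curves has smooth definable partitions of unity.

Use one of these to patch the metrics $dz^2+ds^2+d\theta^2$. Changes of chart multiply the $t_e$ by units. We therefore obtain a complete metric on $M$ which, in each chart, is uniformly comparable to the Euclidean metric and has bounded derivatives.

Put $\varepsilon_e=-1$ if $A_e\equiv0$ and $B_e\not\equiv0$, and $\varepsilon_e=1$ otherwise. This depends only on the topological type of the corresponding curve, and it equals $1$ for one-sided curves. Patching again, we obtain a definable function $\rho$ on $M$ which in each chart has the form
\[
\rho=\sum_e\varepsilon_es_e+(\text{a smooth function of }z\text{ and }t).
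\]

Choose finitely many definable functions on $M$ which are bounded, have bounded derivatives, and whose differentials span every cotangent space. For example, embed the normalised compactification of the level $3$ moduli space in a projective space, and take the real and imaginary parts of $x_i\bar x_j/|x|^2$. For small $\eta>0$ let $f_\eta$ be a linear combination of these functions with coefficients of size at most $\exp(-1/\eta^2)$. Set
\[
E_\eta=e^{\eta\rho+f_\eta}E,\qquad Z_\eta=Z(E_\eta).
\]
By Sard's theorem and definable choice, we may take $f_\eta$ to be definable in $\eta$ and such that $\vartheta_\eta=d_x\log E_\eta$ is transverse to zero.

By Lemma \ref{lem:hodge} we have $\partial\log E/\partial s_e=O(1/s_e)$. So there is a constant $C$ such that $|\vartheta_\eta|\geq\eta/C$ whenever some $s_e\geq C/\eta$. Hence $E_\eta$ satisfies all the hypotheses of Theorem \ref{thm:morse}. We also see that, on $Z_\eta$, the derivatives of $f_\eta$ are $O(e^{-s_e})$ for every $e$.

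\begin{proposition}\label{prop:bound}
For all small $\eta$ we have $\sum_j\bt_j(\Gamma)\leq C_{d,r}\mass(E_\eta)$.
\end{proposition}

\begin{proof}
Triangulate $\hM$ and fix $m\geq1$. Let $\mathcal{Z}$ be the space of $V_m$-valued $\ell^2$-cocycles on $\hT$ that vanish on $\partial_2\hT$. Recall that $\partial_2\hT$ is $L^2$-acyclic. By Proposition \ref{prop:twist}, the image of $\mathcal{Z}$ in the reduced $\ell^2$-cohomology of $\hT$ has dimension $\dim V_m\sum_j\bt_j(\Gamma)$.

Apply the Whitney construction, using a smooth partition of unity subordinate to the open stars. It sends an element of $\mathcal{Z}$ to a closed form vanishing on a fixed neighbourhood of $\partial_2\hT$. Outside that neighbourhood only the $s_e$ of one-sided curves are unbounded. The squared norm of a flat section of $V_m$ grows at most polynomially in these for the metric $E$. Passing to $E_\eta$ multiplies it by $e^{-m(\eta\rho+f_\eta)}$, which decays exponentially. We therefore obtain a bounded equivariant map from $\mathcal{Z}$ to the closed $L^2$-forms for $E_\eta$. Compose it with orthogonal projection onto $\mathcal{H}_m$.

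If a cocycle lies in the kernel of this composite, its form is an $L^2$ limit of differentials of compactly supported forms. It then pairs trivially with every closed $L^2$-form with dual coefficients that is supported over a compact subset of $M$. By Poincar\'e--Lefschetz duality its reduced cohomology class on $\hT$ is zero. Hence
\[
\dim V_m\sum_j\bt_j(\Gamma)\leq\dim_\Gamma\mathcal{H}_m,
\]
and we apply Theorem \ref{thm:morse}.
\end{proof}

\subsection{The limit of the critical sets}

Theorem \ref{thm:even} follows from Proposition \ref{prop:bound} and the next result.

\begin{proposition}\label{prop:mass}
The mass of $E_\eta$ tends to zero as $\eta\to0$.
\end{proposition}

We begin with a general observation about definable families.

\begin{lemma}\label{lem:limit}
Let $X_\eta$ be a definable family of sets of dimension at most $p$ in a fixed compact subset of Euclidean space, and let $\omega$ be a smooth definable $p$-form. Suppose that $\int_{X_\eta}|\omega|$ does not tend to zero. Then there are a non-empty open set $O\subset\R^p$, a definable family of $C^1$ maps $F_\eta\colon O\to X_\eta$ for small $\eta$, and a $C^1$ map $F_0$ with the following properties. The maps $F_\eta$ and their first derivatives converge pointwise to those of $F_0$, and $F_0^*\omega$ is nowhere zero.
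\end{lemma}

\begin{proof}
Up to sets of lower dimension, we can split $X_\eta$ into finitely many definable families of $C^1$ graphs $F_\eta$ of bounded slope over coordinate $p$-planes. For each point $y$ of such a plane, monotonicity shows that membership of $y$ in the domain is eventually constant. If $y$ is eventually in the domain, then $F_\eta(y)$ and $dF_\eta(y)$ converge.

By dominated convergence, for one of these families the limit of $F_\eta^*\omega$ is non-zero on a definable set of positive measure. By cell decomposition this set contains an open set $O$ such that the family is defined on $O\times(0,\eta_0)$ and the limits are $C^1$ on $O$. Bounded convergence identifies the limit of the derivatives with the derivative of the limit.
\end{proof}

Suppose that Proposition \ref{prop:mass} is false. Then the part of the mass lying over some sector does not tend to zero. In the notation of Lemma \ref{lem:hodge}(4), normalise $\alpha$ by $E(\alpha)=1$ and put
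\[
\xi=\Lambda U\alpha,\qquad q_i=\lambda_{i-1}/\lambda_i.
\]
Then $|\xi|=1$ and the $q_i$ are bounded. Since $\partial_\alpha\log E=\langle\Lambda U\,d\alpha,\xi\rangle$, we have
\begin{equation}\label{eq:theta}
\Theta=d\bigl\langle d\xi-\Lambda\,dU\,U^{-1}\Lambda^{-1}\xi,\xi\bigr\rangle-\sum_id|\xi_i|^2\wedge d\log\lambda_i.
\end{equation}
The first term involves $\Lambda$ only through the ratios $\lambda_i/\lambda_j=q_{i+1}\cdots q_j$ with $i<j$. The second term is real. Thus $\Omega$ is a smooth form in $(q,U,[\xi])$, even where some of the $q_i$ vanish.

We may therefore apply Lemma \ref{lem:limit} to $Z_\eta$ in the bounded coordinates $(z,e^{-s},\theta,q,U,[\xi])$. We obtain maps $F_\eta\to F_0$ on an open set $O\subset\R^{2r}$ such that $F_0^*\Omega$ is non-degenerate. Shrink $O$ so that the set of indices $i$ with $q_i\to0$ and the set of nodes $e$ with $s_e\to\infty$ are both constant. Choose the unit vector $\xi$ by a local section over projective space.

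Suppose that $l$ of the $q_i$ tend to zero. They divide the basis of $H$ into $l+1$ consecutive \emph{blocks}. We indicate the part of a vector in the block $b$ by a subscript $(b)$. Let $\hat\lambda_b$ be the first entry of $\Lambda$ in this block, and let $\hat\Lambda$ be the matrix acting on each block by $\hat\lambda_b$. The matrix $\Lambda U\hat\Lambda^{-1}$ converges to an invertible block diagonal matrix $G$. So the limits
\[
\zeta=\lim\hat\Lambda\alpha=G^{-1}\xi,\qquad\pi=\lim\hat\Lambda^{-1}E\bar\alpha=G^t\bar\xi
\]
exist and are $C^1$ functions on $O$.

\begin{lemma}\label{lem:generic}
Let $A$ and $B$ be non-zero linear forms on the blocks $b$ and $b'$ respectively. Neither $A(\zeta_{(b)})$ nor $B(\pi_{(b')})$ vanishes on a non-empty open subset of $O$. If $b\neq b'$ then the same is true of $\re\bigl(A(\zeta_{(b)})B(\pi_{(b')})\bigr)$.
\end{lemma}

\begin{proof}
Put $\mu_b=|\xi_{(b)}|^2$, so that $\sum\mu_b=1$. In the limit $\mu_b=\pi_{(b)}\cdot\zeta_{(b)}$. We work near a point where each limit $\mu_b$ is either non-zero or identically zero. Such points are dense.

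By \eqref{eq:theta}, the pullback of $\Theta+\sum_bd\mu_b\wedge d\log\hat\lambda_b$ under $F_\eta$ converges to
\[
\Psi=\sum_id\pi_i\wedge d\zeta_i.
\]
Write $\Psi=\beta+i\Omega$, suppressing $F_0^*$. Let $W\subset\R^{2r}$ be the common kernel of the limiting $d\mu_b$ at our point, and let $l_0\leq l$ be its codimension. We make three observations about ranks on $W$.

First, $\rk\Omega|_W\geq2(r-l_0)$, because $\Omega$ is non-degenerate.

Second, $\rk\beta|_W\leq2(l-l_0)$. Indeed, by Lemma \ref{lem:forms}, before passing to the limit the real part of our form vanishes on the common kernel of the $d\mu_b$. This kernel has codimension at most $l$. Taking a limit in the Grassmannian, $\beta$ vanishes on a subspace of $W$ which has codimension at most $l-l_0$ in $W$.

Third, $\rk\Psi|_W\leq2(r-l)$. A block with $\mu_b\equiv0$ contributes nothing. For any other block, of dimension $n_b$ say, consider the complex symplectic reduction
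\[
\mathcal{O}_b=\{\pi_{(b)}\cdot\zeta_{(b)}=\mu_b\}/\CC^*,
\]
which has complex dimension $2(n_b-1)$. The form $\Psi|_W$ is pulled back from the tangent space of the product of the $\mathcal{O}_b$.

Since $i\Omega=\Psi-\beta$, all three inequalities are equalities. The images of $\Psi|_W$ and $\beta|_W$ in $W^*\otimes\CC$ therefore form a direct sum. It follows that the rank of $2\beta-\Psi$ on $W$ is the sum of their ranks. But $2\beta-\Psi=\overline\Psi$ has the same rank as $\Psi$. Hence $\beta|_W=0$ and $l_0=l$.

In particular, the only relation among the $d\mu_b$ is $\sum d\mu_b=0$, and no $\mu_b$ is identically zero. The third equality now shows that $W\otimes\CC$ maps onto the tangent space of $\prod\mathcal{O}_b$. This would be impossible if $\zeta_{(b)}$ or $\pi_{(b')}$ were confined to a hyperplane, which proves the first assertion.

The null space $W'$ of $\Omega|_W$ has dimension $l$. By the surjectivity just shown, a vector $v\in W'$ maps to zero in the tangent space of every $\mathcal{O}_b$. So there are complex numbers $z_b$ with
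\[
d\zeta_{(b)}(v)=z_b\zeta_{(b)},\qquad d\pi_{(b)}(v)=-z_b\pi_{(b)}.
\]
Consequently $\iota_v\Omega=-\sum\im z_b\,d\mu_b$. Since $\Omega$ is non-degenerate, these covectors fill the span of the $d\mu_b$. For $b\neq b'$ we can therefore choose $v$ with $\im z_b\neq\im z_{b'}$.

The derivative of $A(\zeta_{(b)})B(\pi_{(b')})$ along $v$ is $z_b-z_{b'}$ times its value. If this product is purely imaginary on an open set, it must therefore vanish there. Then one of its factors vanishes on a smaller open set, contrary to the first assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
We obtain a contradiction to Lemma \ref{lem:generic} in each of two cases.

\emph{Case 1: some node with $c_e\neq0$ has $s_e\to\infty$.} Among the nodes with $c_e\neq0$ choose one for which $s=s_e$ is largest. By Lemma \ref{lem:hodge}(4), all the $\lambda_i$ lie between constant multiples of $s^{-1/2}$ and $s^{1/2}$. By Lemma \ref{lem:hodge}(2), the constant linear form $A_e$ and the constant vector $\check c_e$ both have norm $O(s^{-1/2})$.

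So if $A_e\not\equiv0$, it is supported on the last block $b$, and $\hat\lambda_b\asymp s^{1/2}$. Similarly, if $\check c_e\neq0$, it lies in the first block $b'$, and $\hat\lambda_{b'}\asymp s^{-1/2}$. In these respective situations there are non-zero linear forms $A$ and $B$ with
\[
\hat\lambda_bA_e(\alpha)\longrightarrow A(\zeta_{(b)}),\qquad
\hat\lambda_{b'}^{-1}\overline{B_e(\alpha)}\longrightarrow B(\pi_{(b')}).
\]
Since $c_e\neq0$, at least one of them occurs. We now use Lemma \ref{lem:hodge}(3) and the equations defining $Z_\eta$.
\begin{itemize}
\item Suppose that $B_e\equiv0$, so that $\varepsilon_e=1$. The equation for $s_e$ says that a positive combination of $|A_e|^2$ and $\eta$ is $O(e^{-s})$. Hence $A(\zeta_{(b)})=0$ on $O$.
\item Suppose that $A_e\equiv0$, so that $\varepsilon_e=-1$. The same equation gives $|B_e|^2=O(e^{-s})$. Hence $B(\pi_{(b')})=0$ on $O$.
\item Otherwise $b\neq b'$ and the node is not fixed. The equation for $\theta_e$ gives $\re(A_e\overline{B_e})=O(e^{-s})$. Hence $\re\bigl(A(\zeta_{(b)})B(\pi_{(b')})\bigr)=0$ on $O$.
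\end{itemize}
Each conclusion contradicts Lemma \ref{lem:generic}.

\emph{Case 2: every node with $s_e\to\infty$ has $c_e=0$.} There is then a single block, and $\zeta$ is a scalar multiple of the limit of $\alpha$. The limiting curve $C$ is of compact type, possibly smooth. By \eqref{eq:period} the Hodge norm extends analytically across $C$. On the stratum of $C$ it is the sum of the energies on the components. The derivatives of $\eta\rho+f_\eta$ tend to zero, so the energy of $\zeta$ is stationary along this stratum.

The dual graph of $C$ is a tree, on which $\sigma$ acts. A fixed node has its branches exchanged, so it would divide $C$ into two halves of equal genus. This is impossible because the genus $k-1$ is odd. Hence $\sigma$ fixes exactly one component $C_0$ and exchanges the others in pairs. The genus of $C_0$ is then odd, and in particular positive.

The stratum contains all small deformations of $C_0$. By Lemma \ref{lem:nocrit} and the observation following it, $\zeta$ restricts to zero on $C_0$. The restriction map $H\to H^1(C_0,\R)^\sigma$ is onto a non-zero space, and its kernel is constant on $O$. This again contradicts Lemma \ref{lem:generic}.
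\end{proof}

This completes the proof of Theorem \ref{thm:even}.

\begin{remark}
For odd $k$ the double can degenerate to a curve joined to its conjugate at one node. A holomorphic $1$-form on that curve is a critical class at infinity, and such classes satisfy no linear relation. This is the only point at which the argument fails.
\end{remark}

\section{Surfaces with an odd number of crosscaps and graph complexes}

\subsection{Induction over the boundary}

\begin{theorem}\label{thm:odd}
If $k$ is odd then $\bt_j(\Mod_{k,n})=0$ for $j\neq\frac{3k-7}2+n$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:shift} it is enough to treat one value of $n$ for each $k$. The case $k=1$ holds because $\Mod_{1,2}$ is finite. Let $k\geq3$ and assume the result for smaller odd values.

Let $\hT$ be the bordification for $N_{k+1,0}$. Its boundary has odd dimension $3k-4$, which we write as $2p+1$. By Theorem \ref{thm:even} and duality, both $\hT$ and the pair $(\hT,\partial\hT)$ are $L^2$-acyclic. Hence so is $\partial\hT$.

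Consider a face $F_\cs$ with $|\cs|=m\geq2$. It has dimension $2p+2-m$. If $\cs$ contains a two-sided curve then $F_\cs$ is $L^2$-acyclic for its stabiliser. Otherwise the complement of $\cs$ is orientable or has fewer than $k$ crosscaps. We can then apply the theorem of Gromov and McMullen, Theorem \ref{thm:even} or the inductive hypothesis. In every case $F_\cs$ has $L^2$-homology only in degree $p+1-\lceil m/2\rceil$. By duality the pair $(F_\cs,\partial F_\cs)$ has $L^2$-homology only in degree $p+1-\lfloor m/2\rfloor$.

Let $X\subset\partial\hT$ be the union of these faces. We claim that its $L^2$-homology is concentrated in degree $p$. Filtering $X$ by the dimension of its faces shows that there is none above degree $p$.

For the other bound, regard $X$ as the homotopy colimit of the $F_\cs$ over the poset of systems with at least two curves. Filter by the size of the largest system in a chain. A system $\cs$ of size $m$ is attached along the poset of its proper subsets with at least two elements. By taking complements, this is the $(m-3)$-skeleton of a simplex. It is therefore a wedge of $(m-3)$-spheres, or empty if $m=2$. So $\cs$ contributes copies of the $L^2$-homology of $F_\cs$ shifted by $m-2$. These lie in degree $p-1+\lfloor m/2\rfloor\geq p$, which proves the claim.

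It follows that the $L^2$-homology of $(\partial\hT,X)$ is concentrated in degree $p+1$. By excision the same is true of $(F_c,\partial F_c)$ for each single curve $c$. By duality, that of $F_c$ is concentrated in degree $p$. If $c$ is one-sided then its complement is $N_{k,1}$, since $k$ is odd. This proves the theorem for $n=1$, as $p=\frac{3k-7}2+1$.
\end{proof}

\subsection{The non-zero Betti number}

It remains to find the Euler characteristic. This was computed in \cite{ghj}, with different conventions for marked points, but it also follows from Theorem \ref{thm:even}.

\begin{proposition}\label{prop:euler}
For odd $k$ we have
\[
\chi(\Mod_{k,n})=(-1)^n\frac{(k+n-3)!}{2\,(k-1)!}(1-2^{k-2})B_{k-1}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:birman} we can write $\chi(\Mod_{k,n})=(-1)^n(k+n-3)!\,a_k$. Here $a_1=\frac14$, and $a_k=0$ for even $k$ by Theorem \ref{thm:even}. Put $a_0=0$. The formula of Harer and Zagier \cite{hz} can be written as
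\[
\chi(\mathcal{M}_{g,n})=(-1)^n(2g+n-3)!\,o_{2g},\qquad\sum_jo_jx^j=\frac{-x^2}{2(\cosh x-1)}.
\]

Let $K\geq4$ be even. The boundary of the bordification for $N_{K,0}$ has Euler characteristic zero. The type of a system of $m$ one-sided curves is determined by whether its complement is orientable. Inclusion and exclusion over the faces therefore gives
\[
\sum_{m=1}^K\frac1{m!}\Bigl(a_{K-m}+\tfrac12o_{K-m}\Bigr)=0.
\]
By the generating function, the terms involving $o$ sum to zero. Hence $\sinh x\sum a_kx^k=x^2/4$. Expanding $x/\sinh x$ gives the result.
\end{proof}

Theorems \ref{thm:even} and \ref{thm:odd}, Proposition \ref{prop:euler} and the Euler--Poincar\'e formula prove the theorem stated in the introduction.

\subsection{Consequences for the M\"obius graph complexes}

Following \cite{braun}, let $\ko_{g,u,h,n}$ be the moduli orbifold of Klein surfaces with $g$ handles, $u\leq2$ crosscaps, $h\geq1$ unlabelled boundary components and $n$ oriented marked points on the boundary. Assume that $2g+u+h\geq3$. Each component is a classifying orbifold for the corresponding mapping class group.

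If $n=0$ and $u>0$, this group contains $\Mod_{2g+u,h}$ with index $h!$. If $n>0$, the twists about the marked boundary components generate an infinite abelian normal subgroup.

By \cite{braun}, the homology of $\ko_{g,u,h,n}$ is computed by a complex of M\"obius graphs, in which degree $j$ corresponds to graphs with $6g+3u+3h+n-6-j$ internal edges. This complex comes from a homotopy equivalence of orbispaces, so it lifts to every finite cover. Approximation now gives the following statement.

\begin{theorem}
Let $X_i$ be a tower of finite normal covers of a component of $\ko_{g,u,h,n}$ whose fundamental groups have trivial intersection. Put
\[
\beta_j=\lim_{i\to\infty}\frac{\dim H_j(X_i,\Q)}{\deg X_i}.
\]
\begin{itemize}
\item If $u=2$ or $n>0$ then $\beta_j=0$ for all $j$.
\item If $u=1$ and $n=0$ then $\beta_j=0$ unless $j=3g-2+h$. This is the degree of the M\"obius graphs with $g+h$ vertices, and
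\[
\beta_{3g-2+h}=\frac{(2g+h-2)!}{2\,(2g)!\,h!}\,\bigl|(2^{2g-1}-1)B_{2g}\bigr|.
\]
\item If $u=0$ and $n=0$ then $\beta_j=0$ unless $j=3g-3+h$, in which case $\beta_j=|\chi(\mathcal{M}_{g,h})|/(2\,h!)$. This case is the theorem of Gromov and McMullen.
\qed
\end{itemize}
\end{theorem}

\end{document}
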